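\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\GNP}{GNP}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Generic Newton polygons and the truncated exponential]
{Generic Newton polygons of one variable exponential sums
and the truncated exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11S40, 14G15}

\begin{abstract}
Zhu proved that for $f$ in a Zariski dense open set of monic rational
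polynomials of degree $d\geq 3$, the Newton polygon of the $L$ function
of the exponential sums of $f\bmod p$ is the generic one for all large
$p$, and tends to the Hodge polygon as $p\to\infty$. We give a short,
self-contained proof, including the formula for the generic polygon and
the exact open set. The equations of the complement are determinants of
coefficients of fractional powers of $f$. At the single polynomial
$\sum_{m<d}x^{d-m}/m!$ they all become Vandermonde determinants, so this
polynomial attains the generic polygon at every prime $p>d^2$. We also
recover Zhu's theorem on $x^d+ax$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Fix an integer $d\geq 3$, and let $\A^d$ be the affine space of
polynomials $f=x^d+a_{d-1}x^{d-1}+\cdots+a_0$. Throughout, $p>d$ is a
prime, $\zeta_p\in\overline{\Q}_p$ is a primitive $p$-th root of unity,
and the valuation is normalized by $\ord_pp=1$. For $f\in\A^d(\F_p)$ put
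$$
S_\ell:=\sum_{x\in\F_{p^\ell}}\zeta_p^{\Tr_{\F_{p^\ell}/\F_p}f(x)},
\qquad
L(f;T):=\exp\Big(\sum_{\ell\geq1}S_\ell\frac{T^\ell}{\ell}\Big)
=\sum_{n\geq 0}b_nT^n .
$$
By Weil \cite{Weil}, $L(f;T)$ is a polynomial of degree $d-1$ over
$\Z[\zeta_p]$. The {\em Newton polygon} $\NP(f)$ and the {\em Hodge
polygon} $\HP(\A^d)$ are the lower convex hulls of the points
$(n,\ord_pb_n)$ and $(n,h_n)$ respectively, where $0\leq n\leq d-1$ and
$$h_n:=\frac{n(n+1)}{2d}.$$
A polynomial $f\in\A^d(\Q)$ has a reduction $f\otimes\F_p$ for all but
finitely many $p$.

Our purpose is to give a simpler proof of the main results of Zhu
\cite[Theorems 1.1, 5.1 and 6.2]{Zhu:1}, which are Theorems \ref{T:1},
\ref{T:2} and \ref{T:3} below. The first, conjectured by Wan (see
\cite[Conjecture 1.12]{Wan}), is contained in the second.

\begin{theorem}[Zhu]\label{T:1}
The space $\A^d$ has a Zariski dense open subset $\cU$, defined over
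$\Q$, each of whose rational points $f$ satisfies
$$\lim_{p\to\infty}\NP(f\otimes\F_p)=\HP(\A^d).$$
\end{theorem}

\begin{remark}
The cases $d=3$ and $d=4$ go back to Sperber \cite{Sperber} and Hong
\cite{Hong}, and the first slope to Scholten and Zhu \cite{SZ}. Zhu
extended the theorem to algebraic coefficients in \cite{Zhu:2}. The
closest later work is that of Blache and F\'erard \cite{BF}. For each
fixed $p\geq 3d$ they use $p$-adic cohomology to find the generic polygon
and its Hasse polynomial over every finite field of characteristic $p$.
Laurent polynomials and twisted sums are treated in \cite{Liu} and
\cite{LN}, and Moore and Zhu \cite{MZ} have recently constructed an open
set independent of $p$ for Laurent polynomials. We keep to the setting of
\cite{Zhu:1} and do not reprove these extensions.
\end{remark}

The difficulty in Theorem \ref{T:1} is to show that the expected leading
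term of $b_n$, a signed sum over permutations, does not cancel. In
\cite{Zhu:1} this is done by introducing a sequence of polynomials
$f_n^0,f_n^1,\ldots$, one for each order of approximation, and locating
by a greedy algorithm a monomial that occurs only once among all of them.
The papers \cite{BF,LN,MZ} need only the first order. They still
determine the permutations that minimize a sum of ceilings, and then
isolate a monomial contributed by just one of them.

We replace this combinatorics by an evaluation. The leading term is a
single determinant $H_{r,n}(f)$, which depends on $p$ only through
$r=p\bmod d$. At the reversed truncated exponential
\begin{equation}\label{E:fstar}
f_*:=x^d+\frac{x^{d-1}}{1!}+\frac{x^{d-2}}{2!}+\cdots+\frac{x}{(d-1)!}
\end{equation}
it is a Vandermonde determinant, up to explicit factors. This one
computation shows that $\cU$ is nonempty, that the obvious row-by-row
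estimate is sharp, and that the generic polygon is attained over the
prime field. We need no monomial order, no minimization over permutations
and no higher order terms. To our knowledge the evaluation at $f_*$ is
new.

The other ingredients are adapted from earlier work. The splitting
function and the trace formula are Dwork's \cite{Dwork} (see also
\cite{Bombieri}). We use them modulo $p^d$, where all matrices are finite,
as one does in point counting \cite{LW}; then Fredholm theory, Weierstrass
preparation and the symmetry of the slopes are not needed. The reduction
to one principal minor, and the removal of $p$ from its leading term by a
congruence, are ideas of \cite{Zhu:1}. Coefficients of powers of $f$ are
used in \cite[Section 2]{BF}, and the row exponents
$\lceil(pi-n)/d\rceil$ appear in \cite{Liu,MZ}. Everything we use from
these sources is proved below.

Section \ref{S:2} compares $b_n$ with an $n\times n$ minor $D_n$. Section
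\ref{S:3} defines $H_{r,n}$ and evaluates it at $f_*$, and section
\ref{S:4} shows that it is the leading term of $D_n$. Theorems \ref{T:1}
and \ref{T:2} are deduced in section \ref{S:5}, and Theorem \ref{T:3} in
section \ref{S:6}. We write $[x^m]P$ for the coefficient of $x^m$ in a
power series $P$; it is zero for $m<0$.

\section{Dwork theory modulo $p^d$}\label{S:2}

Let $f\in\A^d(\F_p)$. Deleting the constant term of $f$ divides $b_n$ by
the unit $\zeta_p^{na_0}$, so we assume $a_0=0$. Let
$\hat f=\sum_{m=1}^d\hat a_mx^m\in\Z_p[x]$ be the lifting of $f$ with
$\hat a_m^p=\hat a_m$. Let $R:=\Z_p[\zeta_p]$; its uniformizer
$\zeta_p-1$ has valuation $1/(p-1)$.

The Artin--Hasse series
$$
E(t):=\exp\Big(\sum_{j\geq0}\frac{t^{p^j}}{p^j}\Big)
=\prod_{p\nmid m}(1-t^m)^{-\mu(m)/m}
$$
lies in $\Z_p[[t]]$ by the product formula, and
$E(t)\equiv e^t\bmod t^p$. Thus $E(t)-1$ has a compositional inverse over
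$\Z_p$, and there is a uniformizer $\gamma$ of $R$ with
$E(\gamma)=\zeta_p$. Put $P_k(x):=[t^k]\prod_{m=1}^dE(t\hat a_mx^m)$, so
that
\begin{equation}\label{E:P}
P_k\in\Z_p[x],\qquad \deg P_k\leq dk,\qquad
P_k=\hat f^{\,k}/k!\quad\text{for }k<p.
\end{equation}
Define
$$
G(x):=\prod_{m=1}^dE(\gamma\hat a_mx^m)=\sum_{k\geq0}\gamma^kP_k(x),
\qquad G_m:=[x^m]G.
$$
Then $G_0=1$, and (\ref{E:P}) gives
\begin{equation}\label{E:bound}
\ord_pG_m\geq\frac{m}{d(p-1)}.
\end{equation}
Choose $N\geq d$ such that $p^d$ divides $G_m$ for all $m>N$. Let
$$
F:=(G_{pi-j})_{1\leq i,j\leq N},\qquad
C(T):=\det(1-TF)=\sum_nc_nT^n.
$$

\begin{lemma}[Dwork's trace formula]\label{L:trace}
In $R[[T]]$ we have
$$L(f;T)\equiv\frac{C(T)}{(1-pT)\,C(pT)}\bmod (p^d,T^d).$$
\end{lemma}

\begin{proof}
Let $q=p^\ell$. If $\omega\in\overline{\Q}_p$ and $\omega^q=\omega$, then
$\tau:=\sum_{j<\ell}\omega^{p^j}$ lies in $\Z_p$ and lifts the trace of
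the reduction $\bar\omega\in\F_q$. Comparing logarithms gives
$\prod_{j<\ell}E(t\omega^{p^j})=E(t)^\tau$. Both sides have integral
coefficients, and at $t=\gamma$ the right side is
$\zeta_p^{\Tr\bar\omega}$. Taking $\omega=\hat a_mz^m$ with $z^q=z$, and
multiplying over $m$, we obtain
$$
\zeta_p^{\Tr f(\bar z)}=G^{(\ell)}(z),\qquad\text{where }
G^{(\ell)}(x):=G(x)G(x^p)\cdots G(x^{p^{\ell-1}}).
$$
The sum of $z^m$ over these $z$ is $q$ if $m=0$, is $q-1$ if $m$ is a
positive multiple of $q-1$, and is $0$ otherwise. Hence
$$S_\ell=q+(q-1)\sum_{j\geq1}[x^{(q-1)j}]G^{(\ell)}.$$

Now reduce modulo $p^d$. Then $G$ and $G^{(\ell)}$ become polynomials of
degree at most $N$ and $(q-1)N$ respectively. Let
$\psi(\sum u_mx^m):=\sum u_{pm}x^m$. The map $u\mapsto\psi(Gu)$ preserves
the span of $x,\ldots,x^N$, where its matrix is $F$. Since
$v(x)\psi(u)=\psi(v(x^p)u)$, its $\ell$-th iterate is
$u\mapsto\psi^\ell(G^{(\ell)}u)$, whose $j$-th diagonal entry is
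$[x^{(q-1)j}]G^{(\ell)}$. Therefore
$$S_\ell\equiv y_\ell:=p^\ell+(p^\ell-1)\Tr F^\ell\bmod p^d.$$
The fraction in the lemma equals $\exp(\sum y_\ell T^\ell/\ell)$. For
$n<d$ the coefficient of $T^n$ in such an exponential is a universal
polynomial in $y_1,\ldots,y_n$ over $\Z[1/n!]\subset\Z_p$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{P:minor}
For $1\leq n\leq d-1$ let $D_n:=\det(G_{pi-j})_{1\leq i,j\leq n}$. Then
$$\ord_p\big(b_n-(-1)^nD_n\big)\geq h_n+\frac1d.$$
\end{proposition}

\begin{proof}
By (\ref{E:bound}), each term $\prod_{i\in I}G_{pi-\sigma(i)}$ of the
principal minor of $F$ on an index set $I$ has valuation at least
$\frac1d\sum_{i\in I}i$. This is $h_n$ for $I=\{1,\ldots,n\}$, and at
least $h_n+\frac1d$ for every other $I$ of size $n$. Thus
$$\ord_pc_n\geq h_n,\qquad \ord_p\big(c_n-(-1)^nD_n\big)\geq h_n+\frac1d.$$
The inverse of $(1-pT)C(pT)$ is a power series in $pT$ over $R$ with
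constant term $1$. So by Lemma \ref{L:trace}, $b_n-c_n$ is an $R$-linear
combination of $p^d$ and the $p^mc_{n-m}$ with $1\leq m\leq n$. All of
these have valuation at least $h_n+\frac1d$, because
$h_n-h_{n-m}\leq m(1-\frac1d)$.
\end{proof}

\begin{corollary}\label{C:polygon}
Let $e_0=0$ and $0\leq e_n<\frac1{2d}$ for $1\leq n\leq d-1$. Then every
point $(n,h_n+e_n)$ is a vertex of the lower convex hull $\Pi$ of these
points. If $\ord_pD_n\geq h_n+e_n$ for $1\leq n\leq d-1$, then $\NP(f)$
lies on or above $\Pi$, and $\NP(f)=\Pi$ exactly when all these
inequalities are equalities.
\end{corollary}

\begin{proof}
The second difference of $h_n+e_n$ at $n$ is at least $\frac1d-2e_n>0$,
which proves the first assertion. By Proposition \ref{P:minor} we have
$\ord_pb_n\geq h_n+e_n$, with equality if and only if
$\ord_pD_n=h_n+e_n$. This proves the second.
\end{proof}

\section{Generic determinants and the truncated exponential}\label{S:3}

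No prime appears in this section. Fix a class $r\in(\Z/d\Z)^\times$ and
an integer $1\leq n\leq d-1$. For $1\leq i\leq n$ define the integer
$s_i=s_i(r,n)$ by
$$s_i\equiv ri\bmod d,\qquad n-d<s_i\leq n.$$
The $s_i$ are distinct and nonzero, since $r$ is invertible modulo $d$.

For $f\in\A^d$ let $g(t):=t^df(1/t)=1+a_{d-1}t+\cdots+a_0t^d$. The
binomial series gives
\begin{equation}\label{E:binomial}
g^c\equiv\sum_{m=0}^{d-1}\binom cm(g-1)^m\bmod t^d,
\end{equation}
so the coefficients of $g^c$ in degrees less than $d$ are polynomials in
$c,a_1,\ldots,a_{d-1}$ over $\Z[1/d!]$. As $j-s_i<d$ for $j\leq n$, we may
define the {\em $n$-th generic determinant}
$$
H_{r,n}(f):=\det\Big([t^{\,j-s_i}]\,g(t)^{-s_i/d}\Big)_{1\leq i,j\leq n}
\in\Z[1/d!][a_1,\ldots,a_{d-1}].
$$
For example, if $d=3$, $r=2$ and $n=1$, then $s_1=-1$ and
$H_{2,1}=(3a_1-a_2^2)/9$.

\begin{lemma}[Key lemma]\label{L:key}
For the polynomial $f_*$ in {\rm (\ref{E:fstar})}, the number
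$H_{r,n}(f_*)$ is a unit of $\Z[1/d!]$.
\end{lemma}

\begin{proof}
Here $g\equiv e^t$, and so $g^c\equiv e^{ct}\bmod t^d$. For
$1\leq j\leq n$ put
$$Q_j(X):=(-X/d)^{j-1}\prod_{m=j+1}^n(m-X).$$
For every nonzero integer $s\leq n$ we have
$$[t^{\,j-s}]\,e^{-st/d}=\frac{(-s/d)^{1-s}}{(n-s)!}\,Q_j(s).$$
Indeed, both sides are $(-s/d)^{j-s}/(j-s)!$ if $s\leq j$, and both vanish
if $j<s\leq n$. The polynomial $Q_j$ has degree $n-1$, and its lowest term
is $\frac{n!}{j!}(-X/d)^{j-1}$. Hence the matrix $(Q_j(s_i))$ is the
Vandermonde matrix $(s_i^{\,j-1})$ times a triangular matrix, and
$$
H_{r,n}(f_*)=\prod_{i=1}^n\frac{(-s_i/d)^{1-s_i}}{(n-s_i)!}\cdot
\prod_{j=1}^n\frac{n!}{j!\,(-d)^{j-1}}\cdot
\prod_{1\leq i<j\leq n}(s_j-s_i).
$$
Every factor is a product or quotient of nonzero integers of absolute
value at most $d$.
\end{proof}

Let $\cU\subset\A^d$ be the open subset on which $H_{r,n}\neq0$ for all
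$r$ and $n$. It is defined over $\Q$ and contains $f_*$, so it is Zariski
dense.

\section{The leading term of $D_n$}\label{S:4}

We return to the notation of section \ref{S:2}, and let $r$ be the class
of $p$ modulo $d$. Put $\epsilon_0:=0$ and, for $1\leq n\leq d-1$,
$$\epsilon_n:=\frac1{d(p-1)}\sum_{i=1}^n\big(i-s_i(r,n)\big).$$
A sum of $n$ distinct integers from $(n-d,n]$ lies between
$\sum_{i=1}^n(i+n-d)$ and $\sum_{i=1}^ni$. Therefore
\begin{equation}\label{E:epsilon}
0\leq\epsilon_n\leq\frac{n(d-n)}{d(p-1)}\leq\frac d{4(p-1)}.
\end{equation}

\begin{proposition}\label{P:leading}
For $1\leq n\leq d-1$ we have $\ord_pD_n\geq h_n+\epsilon_n$, with
equality if and only if $H_{r,n}(f)\neq0$ in $\F_p$.
\end{proposition}

\begin{proof}
Let $k_i:=(pi-s_i)/d$. This is an integer, and $0<k_i<p$ because
$|s_i|<d<p$. For $j\leq n$ we have $pi-j>d(k_i-1)$. So by (\ref{E:P}) no
$P_k$ with $k<k_i$ contributes to $G_{pi-j}$, and
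$$
G_{pi-j}\equiv\frac{\gamma^{k_i}}{k_i!}\,[x^{pi-j}]\hat f^{\,k_i}
\bmod\gamma^{k_i+1}.
$$
Let $\hat g(t):=t^d\hat f(1/t)$. Since $k_i\equiv-s_i/d\bmod p$, it
follows from (\ref{E:binomial}) that
$$
[x^{pi-j}]\hat f^{\,k_i}=[t^{\,j-s_i}]\,\hat g^{\,k_i}
\equiv[t^{\,j-s_i}]\,\hat g^{\,-s_i/d}\bmod p.
$$
Taking the factor $\gamma^{k_i}/k_i!$ out of the $i$-th row, we get
$$
\gamma^{-(k_1+\cdots+k_n)}D_n\equiv
\frac{H_{r,n}(\hat f)}{k_1!\cdots k_n!}\bmod\gamma.
$$
The factorials are units, and $k_1+\cdots+k_n=(p-1)(h_n+\epsilon_n)$.
\end{proof}

\section{Generic Newton polygons}\label{S:5}

For polygons we write $\geq$ for ``lies on or above''. If the set of all
$\NP(f)$ with $f\in\A^d(\F_p)$ has a least element, we call it the {\em
generic Newton polygon} $\GNP(\A^d;\F_p)$.

\begin{theorem}\label{T:2}
{\rm a)} Let $p>d^2$. Then $\GNP(\A^d;\F_p)$ exists and equals
$\NP(f_*\otimes\F_p)$. Its vertices are precisely the points
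$(n,h_n+\epsilon_n)$ with $0\leq n\leq d-1$.

{\rm b)} Let $f\in\A^d(\Q)$. Then
$\NP(f\otimes\F_p)\geq\GNP(\A^d;\F_p)$ for every $p>d^2$ at which $f$ is
integral. The two polygons agree for all sufficiently large $p$ if and
only if $f\in\cU(\Q)$.

{\rm c)} If $f\in\cU(\Q)$, then $\NP(f\otimes\F_p)$ tends to $\HP(\A^d)$
as $p\to\infty$.
\end{theorem}

\begin{proof}
a) By (\ref{E:epsilon}) we have $0\leq\epsilon_n\leq\frac1{4d}$, so
Corollary \ref{C:polygon} applies with $e_n=\epsilon_n$. Together with
Proposition \ref{P:leading}, it shows that every $f\in\A^d(\F_p)$ has
$\NP(f)\geq\Pi$, and that
\begin{equation}\label{E:criterion}
\NP(f)=\Pi\iff H_{r,n}(f)\neq0\text{ for }1\leq n\leq d-1,
\end{equation}
where $r=p\bmod d$. (Neither side depends on $a_0$.) By Lemma \ref{L:key}
the polynomial $f_*\otimes\F_p$ satisfies this condition.

b) The inequality follows from a). If $f\in\cU(\Q)$, the finitely many
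nonzero rational numbers $H_{r,n}(f)$ are $p$-adic units for all large
$p$, and (\ref{E:criterion}) gives equality. If instead some $H_{r,n}(f)$
is zero, then equality fails for every large prime $p\equiv r\bmod d$. By
Dirichlet's theorem there are infinitely many such primes.

c) Combine a), b) and (\ref{E:epsilon}).
\end{proof}

This also completes the proof of Theorem \ref{T:1}.

\begin{remark}
The numbers $\epsilon_n$ and the set $\cU$ are those of \cite{Zhu:1},
although they are defined differently there. In the notation of that
paper,
$$d(p-1)\epsilon_n=\min_{\sigma}\sum_{i=1}^nr_{i,\sigma(i)}+dt_n,$$
where $r_{ij}$ is the least nonnegative residue of $j-ri$ modulo $d$ and
$t_n$ is the least $t$ with $f_n^t\neq0$. The open set is the locus where
no $f_n^{t_n}$ vanishes. Now $r_{ij}$ equals $j-s_i$ if $j\geq s_i$, and
$j-s_i+d$ otherwise. Since $H_{r,n}\neq0$, some permutation has
$\sigma(i)\geq s_i$ for all $i$. These permutations are therefore the
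minimizers, and the minimum is $\sum(i-s_i)$.

For $j\geq s_i$, the multinomial theorem identifies Zhu's $H^0_{ij}$ with
$[t^{\,j-s_i}]g^{-s_i/d}$ times a nonzero constant independent of $j$.
(We read her $\delta_{ij}$ as
$\lceil\frac{pi-1}d\rceil-\lceil\frac{pi-j}d\rceil$, as in the proof of
\cite[Lemma 4.2]{Zhu:1}; its displayed definition differs from this when
$ri\equiv1\bmod d$.) Thus $f_n^0$ is a nonzero constant multiple of
$H_{r,n}$, and $t_n=0$, in agreement with \cite{BF}.
\end{remark}

\section{The family $x^d+ax$}\label{S:6}

Let $\A^d(1)$ be the line of polynomials $x^d+ax$, and define
$\GNP(\A^d(1);\F_p)$ as before, using only these polynomials. For
$1\leq i\leq d-1$ write $pi=dm_i+\rho_i$ with $1\leq\rho_i\leq d-1$. For
$0\leq n\leq d-1$ put
$$
w_n:=\sum_{i=1}^n(\rho_i-i),\qquad
\epsilon'_n:=\frac{(d-1)w_n}{d(p-1)}.
$$
The $\rho_i$ are distinct, so $0\leq w_n\leq n(d-1-n)\leq(d-1)^2/4$.

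\begin{theorem}\label{T:3}
{\rm a)} Let $p>(d-1)^3$. Then $\GNP(\A^d(1);\F_p)$ exists, and its
vertices are precisely the points $(n,h_n+\epsilon'_n)$ with
$0\leq n\leq d-1$.

{\rm b)} Let $f=x^d+ax$ with $a\in\Q$. Then
$\NP(f\otimes\F_p)\geq\GNP(\A^d(1);\F_p)$ for every $p>(d-1)^3$ at which
$a$ is integral. The two polygons agree for all sufficiently large $p$ if
and only if $a\neq0$.

{\rm c)} If $a\neq0$, then $\NP(f\otimes\F_p)$ tends to $\HP(\A^d)$ as
$p\to\infty$.
\end{theorem}

The Vandermonde determinant in the next lemma is the one found in
\cite[Lemma 6.5]{Zhu:1}. We reach it directly by rescaling rows and
columns.

\begin{lemma}\label{L:line}
Let $f=x^d+ax$ with $a\in\F_p$, and let $1\leq n\leq d-1$. Then
$\ord_pD_n\geq h_n+\epsilon'_n$, with equality if and only if $a\neq0$ or
$w_n=0$.
\end{lemma}

\begin{proof}
Writing $E(t)=\sum\lambda_kt^k$, we have
$$
G_{pi-j}=\sum_{\substack{k,l\geq0\\ dk+l=pi-j}}
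\lambda_k\lambda_l\,\hat a^{\,l}\gamma^{k+l}.
$$
In each term $k\leq m_i<p$ and $k+l=m_i+\rho_i-j+(d-1)(m_i-k)$. The term
with $k=m_i$ is present exactly when $j\leq\rho_i$. So
$\gamma^{\,j-m_i-\rho_i}G_{pi-j}$ lies in $R$, and its residue modulo
$\gamma$ is $a^{\rho_i-j}/(m_i!\,(\rho_i-j)!)$ if $j\leq\rho_i$, and $0$
otherwise. The product $(\rho_i-1)\cdots(\rho_i-j+1)$ is
$(\rho_i-1)!/(\rho_i-j)!$ in the first case and $0$ in the second. Hence,
with $0^0=1$,
$$
\gamma^{-\sum_{i=1}^n(m_i+\rho_i-i)}D_n\equiv
\hat a^{\,w_n}\,
\frac{\det\big((\rho_i-1)\cdots(\rho_i-j+1)\big)_{1\leq i,j\leq n}}
{\prod_{i=1}^nm_i!\,(\rho_i-1)!}\bmod\gamma.
$$
The $j$-th column of this determinant is a monic polynomial of degree
$j-1$ in $\rho_i$, so the determinant is the $p$-adic unit
$\prod_{i<j}(\rho_j-\rho_i)$. Finally,
$\sum_{i=1}^n(m_i+\rho_i-i)=(p-1)(h_n+\epsilon'_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
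For $p>(d-1)^3$ we have $0\leq\epsilon'_n\leq\frac1{4d}$. Apply Corollary
\ref{C:polygon} with $e_n=\epsilon'_n$. By Lemma \ref{L:line},
$\NP(x^d+ax)\geq\Pi$ for all $a\in\F_p$, with equality when $a\neq0$.
When $a=0$ and $p\not\equiv1\bmod d$ we have $w_1>0$, so equality fails;
there are infinitely many such $p$ because $d\geq3$. This proves a) and
b). Since $\epsilon'_n\to0$ as $p\to\infty$, part c) follows.
\end{proof}

\end{document}
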